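\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Descent without the Luna Slice Theorem]{Generalized Harish-Chandra descent without the Luna Slice Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
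We give a short proof of the Generalized Harish-Chandra Descent Theorem of Aizenbud and Gourevitch, over every local field of characteristic zero. The proof uses no slice theorem. It rests on the observation that a series of equivariant homogeneous polynomials which converges at a point converges on the whole orbit of that point.

We also recover the versions of the theorem for open subgroups and for Schwartz distributions, and its inductive version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Harish-Chandra's method of descent studies an invariant distribution on a reductive group near a semisimple element by passing to the centralizer of that element (see \cite{HC99}). Aizenbud and Gourevitch \cite{AG09} turned it into a vanishing criterion for arbitrary actions of reductive groups on smooth affine varieties, and applied the criterion to Gelfand pairs. They derived it from the Luna Slice Theorem.

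In this note we prove the criterion directly, using the Inverse Function Theorem and a Taylor expansion. One argument covers real, complex and $p$-adic fields.

\subsection{Main results}$ $\\
Our goal is a new proof of the following statement, which is \cite[Theorem 3.1.1]{AG09} and Theorem \ref{Main} below.

\begin{theorem*}
Let $F$ be a local field of characteristic zero, $G$ a possibly disconnected reductive $F$-group, $X$ a smooth affine $G$-variety over $F$, and $\chi$ a character of $G(F)$. If $X(F)$ carries a non-zero $(G(F),\chi)$-equivariant distribution, then for some $x\in X(F)$ with closed orbit the normal space to the orbit at $x$ carries a non-zero $(G_x(F),\chi)$-equivariant distribution.
\end{theorem*}

The idea is as follows. Embed $X$ in a representation of $G$ and project it $G_x$-equivariantly to $T_xX$. The projection has an analytic inverse on a small ball. The difficulty is that $G_x(F)$ need not be compact, so that it may preserve no ball. However, each homogeneous term of the Taylor series of the inverse is equivariant. Hence the series, summed by degree, converges on every translate of the ball. This gives an equivariant map from an invariant neighborhood of $0$ in $T_xX$ to $X(F)$. We pull the distribution back along the normal directions and multiply it by an invariant cutoff function.

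The proof in \cite{AG09} uses Luna's \'etale slices \cite{Lun73}, a passage from them to analytic slices over $F$ \cite[Appendix A]{AG09}, and Frobenius reciprocity. We replace all three by the short lemmas of \S\ref{SecDescent}. In particular, we need neither the \'etaleness of a map between quotients, nor a retraction onto the orbit, nor the injectivity of a tubular neighborhood map.

Apart from the basics of invariant theory and of distributions, we quote two results. One is Matsushima's theorem. The other is the rational Hilbert--Mumford criterion, which serves only to find a point with Zariski closed orbit in the closure of a $G(F)$-orbit. The earlier proof needs Matsushima's theorem and the existence of such points as well, the latter through \cite[Theorem 2.3.8]{AG09}.

\subsection{Related work}$ $\\
Before \cite{AG09}, descent by means of Luna slices was carried out for $p$-adic symmetric spaces by Jacquet and Rallis \cite{JR96} and by Rader and Rallis \cite{RR96}. The theorem remains in use, for instance in the proof of van Dijk's conjecture by Li, Xiao and Yu \cite{LXY26}. The later accounts known to us either quote it, as in \cite{LLX26}, or go through the analytic Luna slice, as in \cite[\S 1.8]{Wen26}.

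The closest relative of our key step, Lemma \ref{Extension}, is the continuation of locally equivariant maps from orbit convex sets. See Heinzner \cite{Hei91} and Sjamaar \cite[\S 1]{Sja95} for complex groups, and Heinzner and Schwarz \cite{HS07} for real groups. That method uses a maximal compact subgroup and convexity along one-parameter subgroups. In our situation the target lies in a representation, so the Taylor series performs the continuation, over any $F$. Homogeneous expansion is itself an old device, going back at least to H.~Cartan \cite{Car31}. For analytic invariants of reductive groups see Luna \cite{Lun76}.

The other ingredients are known, and we prove them for completeness. Restriction of invariant distributions to a transversal (Lemma \ref{Restriction}) is due to Harish-Chandra \cite{HC64}. Lemma \ref{Saturated} belongs to the theory of quotients over local fields, cf.\ \cite{Lun75,Bre94}. Cutting off by a function of the invariants is taken from \cite[Lemma 3.1.3]{AG09}. In \S\ref{SecCompl}, the induction on stabilizers follows \cite[\S 3.2]{AG09}, and the idea that compact support modulo the group forces temperedness is Bernstein's, see \cite[\S B.4]{AG09}.

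\subsection{Structure of the paper}$ $\\
In \S\ref{SecPrel} we fix notation and state the facts that we quote. In \S\ref{SecDescent} we give the entire proof of the theorem.

\S\ref{SecCompl} is not needed for that proof. There we show that the variants used for Gelfand pairs in \cite{AG09} can also be obtained without Luna's theorem. We do not revisit those applications, or the variants for vector systems.

\section{Preliminaries and notation}\label{SecPrel}

\subsection{Conventions}
\begin{itemize}
\item $F$ is a local field of characteristic zero with absolute value $|\cdot|$. For $F=\mathbb C$ we use the usual modulus. On $F^m$ we use the maximum norm.
\item Varieties, algebraic groups and their representations are defined over $F$. Reductive groups may be disconnected. The Lie algebras of $G$ and $H$ are $\g$ and $\h$.
\item Sets of $F$-points carry the analytic topology. A vector space and its set of $F$-points are denoted by the same letter. For analytic manifolds over $F$ and the Inverse Function Theorem see \cite[Part II, Chapter III]{Ser}.
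\item For non-Archimedean $F$, a \textbf{smooth} function is a locally constant one.
\end{itemize}

\subsection{Invariant theory}$ $\\
Let a reductive group $G$ act on an affine variety $X$. We use the following basic facts freely (see \cite{PV94}). Representations of $G$ are completely reducible. The variety $X$ has a closed equivariant embedding into a representation. The algebra $\mathcal O(X)^G$ is finitely generated and separates Zariski closed orbits, and the Zariski closure of an orbit contains exactly one closed orbit.

\begin{definition}
A point $x\in X(F)$ is \textbf{$G$-semisimple} if $Gx$ is Zariski closed. For smooth $X$ we write $N_x:=T_xX/\g x$ for the \textbf{normal space} to the orbit. It is a representation of the stabilizer $G_x$.
\end{definition}

\begin{notation}
For a representation $V$ of a reductive group, $p_V=(p_1,\dots,p_m):V\to F^m$ denotes a system of homogeneous generators of positive degree for the algebra of invariant polynomials.
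\end{notation}

\begin{theorem}[Matsushima; see {\cite[Theorem A]{Ric77}}]\label{Mats}
The stabilizer of a $G$-semisimple point is reductive.
\end{theorem}

\begin{theorem}[Rational Hilbert--Mumford criterion, {\cite[Corollary 4.3]{Kem78}}]
Suppose that $G$ is connected. Let $y\in X(F)$, and let $Z\subset X$ be a closed invariant subvariety, defined over $F$, that meets the Zariski closure of $Gy$. Then there is a cocharacter $\lambda$ of $G$, defined over $F$, such that $\lim_{t\to0}\lambda(t)y$ exists and lies in $Z$.
\end{theorem}

\begin{corollary}\label{HM}
For any reductive $G$ and any $y\in X(F)$, the closure of $G(F)y$ contains a $G$-semisimple point.
\end{corollary}
\begin{proof}
Apply the theorem to $G^0$ and the closed $G^0$-orbit $Z$ in the Zariski closure of $G^0y$. Being unique, $Z$ is Galois stable and so is defined over $F$. The $G$-orbit of the limit is a finite union of translates of $Z$.
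\end{proof}

\subsection{Distributions}$ $\\
For an analytic manifold $M$ let $\cD(M):=C_c^\infty(M)^*$, the dual being the continuous one for Archimedean $F$. If an analytic group $K$ acts on $M$, we put
$$\cD(M)^{K,\chi}:=\{\xi\in\cD(M)\mid k\xi=\chi(k)\xi\text{ for all }k\in K\}.$$
If this space is non-zero then $\chi$ is smooth, since $\chi(k)=(k\xi)(f)/\xi(f)$ for suitable $\xi$ and $f$. So we may assume that all characters are smooth.

Let $D_M$ be the line bundle of densities. A \textbf{generalized section} of a line bundle $E$ is an element of $C_c^\infty(M,E^*\otimes D_M)^*$. Thus $\cD(M)^{K,\chi}$ is the space of $K$-invariant generalized sections of $D_M\otimes\chi^{-1}$. We recall two elementary facts.
\begin{itemize}
\item[(D1)] A generalized section $u$ has a natural pullback $a^*u$ under any submersion $a$, dual to integration along the fibers. In coordinates in which $a$ is a projection, $a^*u=1\boxtimes u$. Hence $\Supp a^*u=a^{-1}(\Supp u)$.
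\item[(D2)] Let $E$ be a line bundle on $M$. A generalized section of its pullback to $K\times M$ which is invariant under left translations by $K$ equals $1\boxtimes u$ for a unique $u$. Indeed, pairing it with a test section on $M$ gives an invariant generalized function on $K$, that is, a constant.
\end{itemize}

\section{Generalized Harish-Chandra descent}\label{SecDescent}

\subsection{The theorem and three lemmas}

\begin{theorem}\label{Main}
Let $X$ be a smooth affine variety with an action of a reductive group $G$, and let $\chi$ be a character of $G(F)$. If $\cD(N_x)^{G_x(F),\chi}=0$ for all $G$-semisimple $x\in X(F)$, then $\cD(X(F))^{G(F),\chi}=0$.
\end{theorem}

The first lemma is the key step. It makes no assumption on the group.

\begin{lemma}\label{Extension}
Let a group $L$ act linearly on a finite-dimensional $F$-vector space $V$. Let $M\subset V$ be an $L$-invariant embedded analytic submanifold containing $0$, and let $\pr:V\to T:=T_0M$ be an $L$-equivariant linear projection.

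Then there exist an $L$-invariant open neighborhood $U$ of $0$ in $T$ and an $L$-equivariant analytic local isomorphism $e:U\to M$ with $e(0)=0$ and $\pr\circ e=\id$.
\end{lemma}

\begin{proof}
By the Inverse Function Theorem, $\pr|_M$ has an analytic inverse near $0$. On a small open ball $B\subset T$ about $0$, this inverse is an isomorphism onto an open subset of $M$ and is given by a convergent series
\begin{equation}\label{Series}
e(v)=\sum_{d\geq1}e_d(v),
\end{equation}
where $e_d:T\to V$ is a homogeneous polynomial map of degree $d$.

For $l\in L$, the map $l^{-1}\circ e\circ l$ is also a local inverse of $\pr|_M$ at $0$, so it has the same Taylor series. Thus
$$e_d(lv)=l\,e_d(v)\quad\text{for all }l\in L,\ v\in T,\ d\geq1.$$
Since $l$ acts linearly and continuously on $V$, for $v\in B$ the series \eqref{Series} converges at $lv$, with sum $l\,e(v)$. It therefore defines an equivariant map $e:U:=LB\to M$. On $lB$ this map equals $l\circ e|_B\circ l^{-1}$, so it is an analytic local isomorphism and a section of $\pr$.
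\end{proof}

The second lemma provides invariant cutoff functions.

\begin{lemma}\label{Saturated}
Let $N$ be a representation of a reductive group $H$. Every $H(F)$-invariant neighborhood $\Omega$ of $0$ in $N$ contains $\{v\mid\|p_N(v)\|<\eps\}$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Choose a norm on $N$ whose open unit ball lies in $\Omega$, and put $\mu(v):=\inf_{h\in H(F)}\|hv\|$. Then $\mu\geq1$ outside $\Omega$. Fix $t\in F$ with $|t|>1$. The set
$$A:=\{w\in N\mid \|w\|\leq|t|,\text{ and }\|hw\|\geq1\text{ for all }h\in H(F)\}$$
is compact. If $p_N(w)=0$ then $\mu(w)=0$ by Corollary \ref{HM}, because $0$ is the only semisimple point at which $p_N$ vanishes. Hence $\|p_N\|\geq\eps$ on $A$ for some $\eps>0$.

Let $v\notin\Omega$. Choose $n\geq0$ with $1\leq\mu(t^{-n}v)<|t|$. Then the orbit of $t^{-n}v$ meets $A$, and by homogeneity $\|p_N(v)\|\geq\|p_N(t^{-n}v)\|\geq\eps$.
\end{proof}

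The third lemma restricts a distribution to a transversal.

\begin{lemma}\label{Restriction}
Let an analytic group $K$ act on a manifold $M$, let a subgroup $L\subset K$ act on a manifold $\Omega$, and let $s:\Omega\to M$ be an $L$-equivariant analytic map. Suppose that\\
(i) the map $a:K\times\Omega\to M$, $a(k,v):=k\,s(v)$, is a submersion, and\\
(ii) $s^*D_M\cong D_\Omega$ as $L$-equivariant bundles.

Then for every $\xi\in\cD(M)^{K,\chi}$ there is $\eta\in\cD(\Omega)^{L,\chi}$ with $\Supp\eta=s^{-1}(\Supp\xi)$.
\end{lemma}

\begin{proof}
View $\xi$ as an invariant generalized section of $E:=D_M\otimes\chi^{-1}$. Let $K$ act on $K\times\Omega$ by left translations, and let $L$ act by $l(k,v)=(kl^{-1},lv)$. The map $a$ is $K$-equivariant and $L$-invariant, so $a^*\xi$ is $K\times L$-invariant.

The maps $k^{-1}:E_{ks(v)}\to E_{s(v)}$ identify $a^*E$, equivariantly for $K\times L$, with the pullback of $s^*E$ to $K\times\Omega$. By (D2), $a^*\xi=1\boxtimes\eta$ for a unique generalized section $\eta$ of $s^*E\cong D_\Omega\otimes\chi^{-1}$. By uniqueness $\eta$ is $L$-invariant, and (D1) gives its support.
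\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{SecProof}$ $\\
Let $0\neq\xi\in\cD(X(F))^{G(F),\chi}$. Its support is closed and invariant, so by Corollary \ref{HM} it contains a $G$-semisimple point $x$. The group $H:=G_x$ is reductive by Theorem \ref{Mats}. We construct a non-zero element of $\cD(N_x)^{H(F),\chi}$.

\medskip
Step 1. A transversal.\\
Embed $X$ in a representation $V$ of $G$. Choose an $H$-equivariant projection $V\to T:=T_xX$ and an $H$-invariant decomposition $T=\g x\oplus N$, so that $N\cong N_x$. Apply Lemma \ref{Extension} to $H(F)$ and the translate $X(F)-x$, and translate back. We obtain an invariant open neighborhood $U$ of $0$ in $T$ and an $H(F)$-equivariant local isomorphism $e:U\to X(F)$ with $e(0)=x$ and $d_0e=\id$. Put
$$\Omega:=\{v\in U\cap N\mid \g\,e(v)+d_ve(N)=T_{e(v)}X\},\qquad s:=e|_\Omega.$$
Then $\Omega$ is an $H(F)$-invariant open neighborhood of $0$ in $N$, and $(g,v)\mapsto g\,s(v)$ is a submersion $G(F)\times\Omega\to X(F)$.

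\medskip
Step 2. Restriction.\\
The differential of $e$ identifies $s^*TX(F)$ equivariantly with $\Omega\times(\g/\h\oplus N)$. For a reductive group, $\det\Ad$ is trivial on the identity component, so its values are roots of unity. Applying this to $G$ and to $H$, we see that $H(F)$ preserves Haar measure on $\g/\h$. Hence $s^*D_{X(F)}\cong D_\Omega$ equivariantly. Lemma \ref{Restriction} now gives $\eta\in\cD(\Omega)^{H(F),\chi}$ with $0\in\Supp\eta$.

\medskip
Step 3. Cutoff.\\
Take $\eps$ as in Lemma \ref{Saturated}. Take $\psi\in C_c^\infty(F^m)$ supported in the open ball of radius $\eps$, with $\psi(0)=1$. The function $\varphi:=\psi\circ p_N$ is smooth and $H(F)$-invariant, and its support in $N$ lies in $\Omega$. So $\varphi\eta$ extends by zero to an element of $\cD(N)^{H(F),\chi}$. This element is non-zero, since $\varphi(0)=1$ and $0\in\Supp\eta$. \qed

\section{Complements}\label{SecCompl}

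In this section $G$ and $X$ are as in Theorem \ref{Main}, $K\subset G(F)$ is an open subgroup, and $\chi$ is a character of $K$. We write $\Sc^*\subset\cD$ for Schwartz distributions. On a real or complex vector space these are the tempered distributions, and for non-Archimedean $F$ we have $\Sc^*=\cD$.

Applying Lemma \ref{Saturated} to the union of the translates of a ball, and rescaling, we obtain the following.
\begin{itemize}
\item[($*$)] If $V$ is a representation of a reductive group $H$ and $c>0$, then $\{\|p_V\|\leq c\}\subset H(F)B$ for some ball $B\subset V$.
\end{itemize}

\subsection{Open subgroups and Schwartz distributions}$ $\\
The next statement contains \cite[Theorem 3.1.4]{AG09} and its analog for Schwartz distributions.

\begin{proposition}\label{Refined}
Let $\xi\in\cD(X(F))^{K,\chi}$ and $y\in\Supp\xi$. Then $\Sc^*(N_x)^{K_x,\chi}\neq0$ for some $G$-semisimple $x\in\overline{G(F)y}$.
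\end{proposition}

\begin{proof}
Take any $G$-semisimple $x\in\overline{G(F)y}$. Construct $H,N,\Omega,s,\varphi$ as in \S\S\ref{SecProof}; they do not depend on $\xi$. The set $G(F)s(\{\varphi\neq0\})$ is an invariant open neighborhood of $x$, so $y=g\,s(v)$ with $\varphi(v)\neq0$. Replacing $x$ by $gx$ and transporting the data by $g$, we may assume that $g=1$. Lemma \ref{Restriction}, applied to $K$ and $L:=K_x$, gives $\eta$ with $v\in\Supp\eta$. Thus $\zeta:=\varphi\eta$ is a non-zero element of $\cD(N)^{L,\chi}$.

It remains to show that $\zeta$ is tempered when $F$ is Archimedean. In this case $L$ is a union of connected components of $H(F)$, so it is semi-algebraic and of finite index. By ($*$), the closed semi-algebraic set $Z:=\{\|p_N\|\leq\eps\}\supset\Supp\zeta$ lies in $LB$ for some open Euclidean ball $B$ about $0$. Let $\|l\|$ be the larger of the norms of $l$ and $l^{-1}$ in a faithful representation of $H$ containing $N$. Since $H$ is reductive, $|\chi(l)|$ is bounded by a polynomial in $\|l\|$. For $R\geq1$ put
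$$m(R):=\sup_{w\in Z,\ \|w\|\leq R}\ \inf\{\|l\|\mid l\in L,\ lw\in B\}.$$
This function is finite by compactness and semi-algebraic by the Tarski--Seidenberg theorem. Hence $m(R)=O(R^a)$ for some $a\geq0$ \cite[\S 2.6]{BCR98}.

Let $f$ be a test function supported in $\{\|w\|\leq R\}$. Split it by a partition of unity on a grid of mesh $cR^{-a}$, with $c>0$ small and fixed. The number of pieces is polynomially bounded in $R$. Each piece whose support meets $Z$ is carried into $2B$ by an element of $L$ of norm $O(R^a)$. On $2B$ the distribution $\zeta$ has a finite order $j$. Equivariance therefore gives $|\zeta(f)|\leq CR^b\|f\|_{C^j}$, with $C$ and $b$ independent of $f$ and $R$. Summing over dyadic shells, we see that $\zeta$ is tempered.
\end{proof}

\subsection{The inductive version}

\begin{notation}
For $G$-semisimple $x$, let $Q_x$ be the $G_x$-invariant complement of $N_x^{G_x}$ in $N_x$, and let $R_x:=\{v\in Q_x\mid p_{Q_x}(v)\neq0\}$.
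\end{notation}

\begin{theorem}[cf.\ {\cite[Theorem 3.2.1 and Corollary 3.2.2]{AG09}}]\label{Strong}
Let $\cE$ stand for either $\cD$ or $\Sc^*$. Assume that the implication
$$\cE(R_x)^{K_x,\chi}=0\ \Longrightarrow\ \cE(Q_x)^{K_x,\chi}=0$$
holds at every $G$-semisimple $x\in X(F)$. Then $\cE(N_x)^{K_x,\chi}=0$ for all such $x$, and $\cD(X(F))^{K,\chi}=0$.
\end{theorem}

The induction requires that a normal space inside $N_x$ be again a normal space in $X$. Here a retraction onto the orbit is useful, and Newton's method supplies one. As in Lemma \ref{Extension}, the point is that a sequence of equivariant polynomial maps has an invariant domain of convergence.

\begin{lemma}\label{Transitive}
Let $x$ be $G$-semisimple, let $H:=G_x$, and let $v\in N_x$ be $H$-semisimple. Then there is a $G$-semisimple $z\in X(F)$ such that $G_z\subset H_v$, $G_z(F)=H_v(F)$, and $N_z\cong N_x/\h v$ as representations of $H_v(F)$.
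\end{lemma}

\begin{proof}
Embed $X$ in a representation $V$, and let $I\subset\mathcal O(V)$ be the ideal of $O:=Gx$. The orbit maps $G(F)\to O(F)$ are submersions, so the $G(F)$-orbits in $O(F)$ are open and closed. For the same reason $H(F)v$ is closed.

\medskip
Step 1. A retraction.\\
An $H$-invariant complement to $\g x$ in $V$ gives an equivariant family of projections $P_y:V\to V$, $y\in O$, with $\ker P_y=T_yO$. This family is an invariant element of $(I/I^2)\otimes V$. Lift it to an invariant $q\in I\otimes V$, and put $n:=\id-q$. The polynomial map $n:V\to V$ is equivariant and fixes $O$ pointwise, and $d_yn=1-P_y$ has image $T_yO$. Since $O$ is smooth, $n^*I\subset I^2$.

Let $f$ be a finite tuple of generators of $I$, let $\mathbf F$ be the completion of $\overline F$, and let $y\in O(F)$. On the unit ball about $y$ in $V\otimes\mathbf F$ we have, for some $C$,
$$\|n(z)-z\|\leq C\|f(z)\|,\qquad\|f(n(z))\|\leq C\|f(z)\|^2.$$
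Take a ball about $y$ of radius at most $1/2$ on which $\|f\|\leq1/(4C)$. By induction, its images under the iterates $n^k$ stay in the unit ball, and $\|f\circ n^k\|\leq2^{-k}\|f\|$ on it. So the polynomial maps $n^k$ converge uniformly on this ball. The limit takes values in $O$, and it is analytic because the convergence is uniform over $\mathbf F$.

By equivariance, $r:=\lim n^k$ is an analytic $G(F)$-equivariant retraction onto $O(F)$ of an invariant open neighborhood of $O(F)$ in $X(F)$. Moreover $G_z\subset G_{r(z)}$, since an element of $G(\overline F)$ that fixes $z$ fixes every $n^k(z)$.

\medskip
Step 2. Stabilizers and normal spaces.\\
Put $S:=r^{-1}(x)$. For $z\in S$ and $A\in\g$ we have $d_zr(Az)=Ax$. Hence $S$ is a submanifold, and
$$\g z+T_zS=T_zX,\qquad\g z\cap T_zS=\h z.$$
Identify $N_x$ with $T_xS=T_xX\cap P_x(V)$, and choose an $H$-equivariant projection $\pr:V\to N_x$. Lemma \ref{Extension}, applied to $S-x$, gives an invariant open neighborhood $\Omega$ of $0$ in $N_x$ and an $H(F)$-equivariant local isomorphism $s:\Omega\to S$ with $s(0)=x$ and $\pr(s(w)-x)=w$.

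Let $z=s(tv)$ with $t\in F^\times$ small. By Step 1, $G_z\subset H$, and applying $\pr$ gives $G_z\subset H_v$. Equivariance of $s$ gives $H_v(F)\subset G_z(F)$. Finally, $N_z\cong T_zS/\h z\cong N_x/\h v$.

\medskip
Step 3. Semisimplicity.\\
The set $W:=G(F)s(\Omega)\cup r^{-1}(O(F)\setminus G(F)x)$ is an invariant open neighborhood of $O(F)$ in $X(F)$. Let $z_j:=s(t_jv)$ with $t_j\to0$ in $F^\times$, and choose semisimple points $z_j'\in\overline{G(F)z_j}$. Then $p_V(z_j')=p_V(z_j)\to p_V(x)$. By ($*$), after moving each $z_j'$ in its orbit and passing to a subsequence, $z_j'$ tends to some $y\in X(F)$ with $p_V(y)=p_V(x)$. By Corollary \ref{HM}, $\overline{G(F)y}$ meets $O(F)$, so $y\in W$. Fix $j$ with $z_j'\in W$, and drop this index.

Write $z'=\lim g_iz$. Then $r(z')=\lim g_ix\in G(F)x$, so after a translation we may assume that $z'=s(v')$ with $v'\in\Omega$. Now $g_ix\to x$, so $g_i=c_ih_i$ with $c_i\to1$ and $h_i\in H(F)$. Thus $h_iz\to z'$, and applying $\pr$ gives $h_itv\to v'$. Since $H(F)tv$ is closed, it contains $v'$. Therefore $z\in H(F)z'$, and $z$ is semisimple.
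\end{proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
By Proposition \ref{Refined}, the second assertion follows from the first. Suppose that the first fails at $x$, and choose $x$ so that the algebraic group $H:=G_x$ is minimal. Pairing with a suitable test function on $N_x^H$ shows that $\cE(Q_x)^{K_x,\chi}\neq0$. By assumption there is then a non-zero $\zeta\in\cD(R_x)^{K_x,\chi}$.

Let $y\in\Supp\zeta$, and choose $\psi\in C_c^\infty(F^m\setminus\{0\})$ with $\psi(p_{Q_x}(y))=1$. Extend $(\psi\circ p_{Q_x})\zeta$ by zero to $Q_x$, and push it forward to $N_x$. Proposition \ref{Refined}, applied to the action of $H$ on $N_x$, gives an $H$-semisimple $v\in\overline{H(F)y}\subset R_x$ such that
$$\Sc^*(N_x/\h v)^{(K_x)_v,\chi}\neq0.$$
Since $0\neq v\in Q_x$, we have $H_v\neq H$. Lemma \ref{Transitive} now gives a $G$-semisimple $z$ with $G_z\subsetneq H$ and $\cE(N_z)^{K_z,\chi}\neq0$. This contradicts the choice of $x$.
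\end{proof}

\end{document}
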